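\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Vlasov--Dirac--Benney without the Penrose Condition]{On the Vlasov--Dirac--Benney equation without the Penrose condition: uniqueness and stability results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vlasov--Dirac--Benney equation describes a collisionless plasma in the quasineutral regime. Its force loses one derivative, and its Cauchy problem is ill-posed near unstable velocity profiles. Uniqueness has been known for analytic solutions and under stability conditions of Penrose type. We show that in one dimension neither hypothesis is needed: a solution with four derivatives and polynomial decay in velocity is determined by its initial datum. Velocities may be unbounded, so there is no finite speed of propagation. We also prove that solutions obeying an a priori bound depend on their data with a logarithmic modulus of continuity for a short time. Both results hold for the kinetic incompressible Euler equation as well. The proof compares the characteristic flows of two solutions by means of first integrals that are holomorphic in the velocity.
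\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

We study collisionless particles on a line that interact through a local force. Their distribution function $f(t,x,v)$ solves the Vlasov equation
\begin{equation}\label{vlasov}
\partial_tf+v\,\partial_xf+F(t,x)\,\partial_vf=0 ,
\end{equation}
where $t\geq0$ is time, $x\in\R$ is position and $v\in\R$ is velocity. Functions periodic in $x$ are included. The Vlasov--Dirac--Benney equation is given by the law
\begin{equation}\label{vdb}
F=-\kappa\,\partial_x\int_\R f\,dv ,
\end{equation}
with a real constant $\kappa$. For $\kappa>0$ it is the formal limit of the Vlasov--Poisson system for ions as the Debye length tends to zero. It is also a kinetic form of Benney's long wave equations \cite{Ben,Zak}. The corresponding limit for electrons is the kinetic incompressible Euler equation \cite{Bre}, in which the force is a pressure gradient that keeps the density constant. In the frame where the current vanishes it reads \eqref{vlasov} with
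\begin{equation}\label{ke}
\int_\R f\,dv=1,\qquad \int_\R vf\,dv=0,\qquad F=\partial_x\int_\R v^2f\,dv .
\end{equation}

In both models $F$ is one derivative less regular than $f$, and the usual estimate for the difference of two solutions does not close. The loss can be absorbed when the solutions are analytic. Local well-posedness in analytic classes was proved in \cite{JN} for \eqref{vdb} and in \cite{BFJJ} for \eqref{ke}; see also \cite{AMT}.

With finite regularity, the theory depends on the shape of the profiles $v\mapsto f(t,x,v)$. Bardos and Besse \cite{BB} proved well-posedness of \eqref{vlasov}, \eqref{vdb} in Sobolev spaces for profiles with one bump. Han-Kwan and Rousset \cite{HKR} proved existence and uniqueness, in any dimension, under a Penrose stability condition imposed at every $x$. They also justified the quasineutral limit in that setting.

When the Penrose condition fails, the linearized equation can have growth rates proportional to the frequency \cite{BN}. Han-Kwan and Nguyen \cite{HKN} deduced, for both models, that the solution map is not H\"older continuous from any weighted Sobolev space into $L^2$, even for short times. Baradat \cite{Bar} extended this to rough profiles.

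These results concern dependence on the data. They leave open whether two smooth solutions can start from the same unstable or marginally stable datum. For a linear system with analytic coefficients, Holmgren's theorem would exclude this. Its nonlinear analogue is true for scalar equations of first order \cite{BGT}, but M\'etivier \cite{Met} showed that it is false for systems. Any proof of uniqueness must therefore use the particular form of the equations.

Here we answer this question in one dimension. Solutions of class $C^4$ whose derivatives decay like $|v|^{-6}$ are unique, with no condition on the profiles. In particular, the linearized equation may have any number of unstable modes, of any multiplicity, and they may appear or disappear during the evolution. We allow Maxwellian and algebraic tails. Thus particles arrive from arbitrarily far away in arbitrarily short time, and high velocity moments may be infinite. We also prove a quantitative version, in the spirit of John's estimates for solutions with a prescribed bound \cite{John}. To our knowledge, these are the first uniqueness and stability results for these models that assume neither analyticity nor a stability condition.

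Several ingredients have a history. The conserved function $\lambda$ of Section \ref{formulation} comes from the integrability theory of Benney's equations \cite{KM,Zak,Gib}. Canonical pairs of first integrals and nonlinear Riemann--Hilbert problems are standard for the dispersionless KP equation \cite{TT,MS}. First integrals that are holomorphic in the velocity are central in two-dimensional integral geometry and its twistor theory \cite{LM,PU,BP,BMP}. Proposition \ref{integrals} is an analogue, for Newton's equation, of the local existence theorem of Bohr, Monard and Paternain \cite{BMP} for geodesic flows. Lemma \ref{gauss} is a version of the approximation formula of Baouendi and Treves \cite{BT}. We prove all the statements that we use. The new point is that $\lambda$ is needed only at large complex velocities, where it does not detect instabilities. The remaining velocities are treated with first integrals that exist for every force.

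The next section introduces the complex form of the equation. The precise statements are in Section \ref{main}.

\section{Formulation with a Complex Velocity}\label{formulation}

Let $\mathbb H=\{c\in\C:\im c>0\}$. For a force $F(t,x)$ we use the operators
\[
L=\partial_t+v\,\partial_x+F\,\partial_v\quad(v\in\R),\qquad
X=\partial_t+c\,\partial_x+F\,\partial_c\quad(c\in\Hb),
\]
where $\partial_c$ and $\partial_{\bar c}$ are the Wirtinger derivatives. A \emph{holomorphic first integral} is a function $h(t,x,c)$, of class $C^1$ up to the real axis, with $\partial_{\bar c}h=0$ and $Xh=0$. Its restriction to real velocities satisfies $Lh=0$. It is therefore constant along the flow $\Phi^t$ of
\[
\dot x=v,\qquad \dot v=F(t,x),\qquad \Phi^0=\mathrm{id}.
\]

Every solution comes with such a function. Denote the Cauchy transform by
\[
\cS g(c)=\int_\R\frac{g(v)}{c-v}\,dv .
\]
It satisfies
\begin{equation}\label{rules}
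\partial_c\cS g=\cS(\partial_vg),\qquad c\,\cS g=\int_\R g\,dv+\cS(vg).
\end{equation}
Hence \eqref{vlasov} gives $X\cS f=\partial_x\int f\,dv$. We define
\begin{equation}\label{lambda}
\lambda=c+\kappa\,\cS f\quad\text{for \eqref{vdb}},\qquad\qquad
\lambda=\frac1{\cS f}\quad\text{for \eqref{ke}} .
\end{equation}
In both cases $X\lambda=0$ wherever $\lambda$ is defined.

It is convenient to express these equations with differential forms. Set
\[
\theta=dx-c\,dt,\qquad \vartheta=dc-F\,dt,\qquad \Omega=\theta\wedge\vartheta .
\]
The form $\Omega=dx\wedge dc-F\,dx\wedge dt-c\,dt\wedge dc$ is closed. For any $C^1$ function $h$ we have
\begin{equation}\label{dh}
dh=h_x\,\theta+h_c\,\vartheta+(Xh)\,dt+h_{\bar c}\,d\bar c ,
\end{equation}
and consequently
\begin{equation}\label{wedge}
dh\wedge\Omega=(Xh)\,dt\wedge dx\wedge dc+h_{\bar c}\,d\bar c\wedge\Omega .
\end{equation}
Thus $Xh$ and $h_{\bar c}$ are two of the coefficients of $dh\wedge\Omega$, and this form vanishes exactly for holomorphic first integrals. When two forces $F_1,F_2$ are present, we write $L_j$, $X_j$, $\Phi_j^t$ and $\Omega_j$ for the corresponding objects.

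\section{Main Results}\label{main}

For a real function $f\in C^4([0,T]\times\R^2)$ and $\langle v\rangle=(1+v^2)^{1/2}$, define
\begin{equation}\label{norm}
\|f\|_T=\max_{|k|\leq4}\ \sup_{[0,T]\times\R^2}\langle v\rangle^6\,|\partial_{t,x,v}^kf| .
\end{equation}
By a \emph{solution} we mean a solution of \eqref{vlasov} with one of the laws \eqref{vdb}, \eqref{ke}. The law, including $\kappa$, is fixed throughout. No sign is assumed for $f$ or for $\kappa$.

\begin{thm}[Uniqueness]\label{unique}
Let $f_1,f_2$ be solutions on $[0,T]$ with $\|f_1\|_T+\|f_2\|_T<\infty$. If $f_1(0)=f_2(0)$, then $f_1=f_2$ on $[0,T]$.
\end{thm}

The second result makes this quantitative.

\begin{thm}[Logarithmic Stability]\label{stable}
For every $A>0$ there is $T_A>0$ with the following property. Let $0<T_0\leq T_A$, and let $f_1,f_2$ be solutions on $[0,2T_0]$ with $\|f_j\|_{2T_0}\leq A$. If $\|f_1(0)-f_2(0)\|_{L^\infty}\leq\delta$ for some $\delta\in(0,1/2)$, then
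\begin{equation}\label{logbound}
\sup_{0\leq t\leq T_0}\|f_1(t)-f_2(t)\|_{L^\infty}\leq K\,|\log\delta|^{-1/8},
\end{equation}
where $K$ depends only on $A$, $T_0$ and the law.
\end{thm}

\begin{remark}
The theorems apply to every homogeneous equilibrium $f(v)$ with finite norm \eqref{norm}, however unstable, and to every analytic solution with finite norm. No other solution of finite norm can branch from them. We make no claim about existence for general smooth data. Theorem \ref{stable} is compatible with \cite{HKN}, since its modulus is not H\"older and its hypotheses bound the solutions as well as the data. We do not claim that the modulus in \eqref{logbound}, or the numbers $4$ and $6$ in \eqref{norm}, are optimal.
\end{remark}

As a consequence, uniform bounds alone identify the quasineutral limit.

\begin{cor}[Quasineutral Limit]\label{quasi}
For $0<\nu\leq1$, let $f_\nu\in C^5$ be $1$-periodic in $x$ and solve \eqref{vlasov} on $[0,T]$ with
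\[
F=-\partial_x(1-\nu^2\partial_x^2)^{-1}\int_\R f_\nu\,dv .
\]
Suppose that $\langle v\rangle^6\partial^k_{t,x,v}f_\nu$ is bounded uniformly in $\nu$ for $|k|\leq5$, and that $f_\nu(0)\to f_0$ uniformly as $\nu\to0$. Then the whole family $f_\nu$ converges uniformly to a solution of \eqref{vlasov}, \eqref{vdb} with $\kappa=1$ and datum $f_0$.
\end{cor}

In Section \ref{seclambda} we estimate $\lambda$ and rescale time, so that the forces are small and $\lambda$ is close to $c$ for $|c|\geq1/2$. In Section \ref{secintegrals} we construct, for an arbitrary small force, a pair $Z$ of holomorphic first integrals that is close to the pair for free motion. In Section \ref{secmatching} we use $\lambda_1$ and $\lambda_2$ to match the large complex velocities of two solutions. This is the only step in which the laws \eqref{vdb}, \eqref{ke} play a role, and it is arranged so that $\lambda_j$ need not be real on the real axis or holomorphic at infinity.

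Section \ref{seccomparison} carries the pair $Z_2$ of the second solution over to the first. The result is a function $h$, defined for real $c$ and for large complex $c$. Suppose for the moment that the data agree. Then $h$ behaves under contour integration as if it were holomorphic in all of $\mathbb H$, as we show in Section \ref{secflows}. Since $W=h-Z_2$ decays like $1/|c|$, the integral of $W\cdot W$ over the real axis vanishes. But the real part of $W\cdot W$ controls the distance between the two flows, so the flows coincide. We keep track of the errors throughout, and conclude in Section \ref{secend}.

\section{A Priori Estimates on $\lambda$}\label{seclambda}

In each half-plane, $\cS g$ is a Fourier--Laplace integral of $\hat g$ over a half-line. Hence it extends continuously to each closed half-plane, with
\begin{equation}\label{wiener}
|\cS g|\leq C\|\hat g\|_{L^1}\leq C\|g\|_{H^1}.
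\end{equation}

\begin{prop}\label{lambdaprop}
Let $f$ be a solution with $\|f\|_T\leq A$. There are $R,C_A\geq1$, depending only on $A$ and the law, such that $\|F\|_{C^3}\leq C_A$ and the following holds for $c\in\Hb$, $|c|\geq R$. The function $\lambda$ is of class $C^3$, the derivatives of $\lambda-c$ of order at most two are bounded by $C_A$, and
\begin{equation}\label{lambdabounds}
|\lambda-c|+|\lambda_x|\leq\frac{C_A}{|c|},\qquad|\lambda_c-1|\leq\frac{C_A}{|c|^2}.
\end{equation}
If $f_1,f_2$ are two such solutions and $\|f_1(0)-f_2(0)\|_{L^\infty}\leq\delta\leq1$, then
\begin{equation}\label{datadiff}
|\partial_x(\lambda_1-\lambda_2)|+|\partial_c(\lambda_1-\lambda_2)|\leq C_A\delta^{1/4}\qquad\text{at }t=0 .
\end{equation}
\end{prop}

\begin{proof}
The bound for $F$ follows from its formula. Let $g$ be $f$ or $v^2f$, so that $|\partial^kg|\leq CA\langle v\rangle^{-4}$ for $|k|\leq4$. By \eqref{rules} and \eqref{wiener}, $\cS g$ is of class $C^3$ up to the real axis, with bounded derivatives. The second rule in \eqref{rules} gives $|\cS g|+|\partial_x\cS g|\leq CA/|c|$. Applying it twice to $g_v$, which has integral zero, we find
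\[
|c^2\partial_c\cS g|=\Big|\int_\R vg_v\,dv+\cS(v^2g_v)\Big|\leq CA .
\]
This proves the assertions about $\lambda$ for \eqref{vdb}. For \eqref{ke}, put $P=\cS(v^2f)$. The constraints give $\cS f=c^{-1}+c^{-2}P$, and so
\begin{equation}\label{lambdake}
\lambda=c-\frac{P}{1+P/c}.
\end{equation}
The same assertions follow once $R$ is so large that $|P/c|\leq1/2$.

Finally, let $g_0=f_1(0)-f_2(0)$. Interpolation between $L^\infty$ and $C^4$ gives $|\partial^kg_0|\leq C_A\delta^{1/2}$ for $|k|\leq2$. Taking the geometric mean with the bound $2A\langle v\rangle^{-6}$, we get $|\partial^kg_0|\leq C_A\delta^{1/4}\langle v\rangle^{-3}$. By \eqref{wiener}, the functions $\cS g_0$, $\cS(v^2g_0)$ and their first derivatives in $(x,c)$ are bounded by $C_A\delta^{1/4}$. Now \eqref{datadiff} follows from \eqref{lambda} and \eqref{lambdake}.
\end{proof}

Let $\ep>0$ be a small absolute constant, fixed so that the smallness conditions in the following sections hold. Choose $T_A\leq1/(2R)$ with $C_AT_A^2\leq\ep$. Given two solutions as in Theorem \ref{stable}, we replace $f_j$, $F_j$, $\lambda_j$ by
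\begin{equation}\label{scaling}
f_j(T_0t,x,v/T_0),\qquad T_0^2F_j(T_0t,x),\qquad T_0\lambda_j(T_0t,x,c/T_0).
\end{equation}
The equations $L_jf_j=0$ and $X_j\lambda_j=0$ are preserved. From now on $t\in[0,2]$, and for $c\in\Hb$ with $|c|\geq1/2$ we have
\begin{equation}\label{small}
\|F_j\|_{C^3}\leq\ep,\qquad|\lambda_j-c|+|\partial_x\lambda_j|\leq\frac{\ep}{|c|},\qquad|\partial_c\lambda_j-1|\leq\frac{\ep}{|c|^2}.
\end{equation}
Below, $C$ denotes absolute constants, and $K$ denotes constants depending on $A$, $T_0$ and the law. The second derivatives of $\lambda_j$ are bounded by $K$. The difference of the data is measured by
\begin{equation}\label{delta0}
\ell=(\lambda_2-\lambda_1)|_{t=0},\qquad
\delta_0=\sup_{x\in\R,\ c\in\Hb,\ |c|\geq1/2}\big(|\ell_x|+|\ell_c|\big)\leq K\delta^{1/4}.
\end{equation}

\section{Holomorphic First Integrals}\label{secintegrals}

In this section $F$ is any small force. It need not come from a solution. Let $Q=[0,2]\times[-6,6]$, and for $\zeta\in\C^2$ write $[\zeta]^2=\zeta\cdot\zeta=\zeta_1^2+\zeta_2^2$.

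\begin{prop}\label{integrals}
Let $\|F\|_{C^3([0,2]\times\R)}\leq\ep$ and $t_*\in[0,1]$. There is a map
\[
Z(t,x,c)=\big(x-c(t-t_*),\,c\big)+\alpha(t,x,c),\qquad\|\alpha\|_{C^1([0,2]\times\R\times\Hb)}\leq C\ep,
\]
which is holomorphic in $c\in\mathbb H$ and satisfies $XZ=0$ on $Q\times\Hb$.
\end{prop}

\begin{proof}
Extend $F$ to $\R^2$ with $C^3$ norm at most $C\ep$. The two components of $\alpha$ must solve $X\alpha=g$ on $Q\times\Hb$, with $g=(t-t_*)F$ and $g=-F$ respectively. We construct a scalar solution for either of these $g$.

\emph{Step 1: a Cauchy operator.} For $\phi\in C_c^1(\R^2)$ and $c\in\mathbb H$, let
\[
\cC\phi(c)=\frac1{2\pi i}\int_\R\int_\R\frac{\phi(\sigma,w)}{w-c\sigma}\,dw\,d\sigma .
\]
By \eqref{wiener}, $\cC\phi$ extends continuously to $\Hb$ and is bounded by $C\int\|\phi(\sigma,\cdot)\|_{H^1}d\sigma$. For $\phi\in C^2_c$ we have
\begin{equation}\label{Crules}
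\partial_c\cC\phi=\cC(\sigma\phi_w),\qquad\cC(\phi_\sigma+c\phi_w)=-\phi(0,0).
\end{equation}
The first identity is an integration by parts. For the second, let $I(\sigma)$ be the inner integral in $\cC\phi$, including the factor $1/2\pi i$. For $\sigma\neq0$, its derivative is the inner integral in $\cC(\phi_\sigma+c\phi_w)$. The jump formula for Cauchy integrals gives $I(0^+)-I(0^-)=\phi(0,0)$, and the identity follows.

\emph{Step 2: the ansatz.} For $t\in[-1,3]$, $|\sigma|\leq4$ and $x,w\in\R$, solve
\[
y''(s)=\sigma^2F(t-s\sigma,y(s)),\qquad y(0)=x,\quad y'(0)=-w ,
\]
and put $Y(t,x,\sigma,w)=y(1)$. The derivatives of $y(s)$ of orders one to three with respect to the parameters are bounded. Therefore
\[
Y=x-w+\sigma^2\Upsilon,\qquad\Upsilon=\int_0^1(1-s)F(t-s\sigma,y(s))\,ds,\qquad\|\Upsilon\|_{C^3}\leq C\ep .
\]
For $\sigma\neq0$, $Y$ is the position at time $t-\sigma$ of the particle that has position $x$ and velocity $w/\sigma$ at time $t$.

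Fix $\chi\in C_c^\infty((-1,3)\times(-7,7))$ with $\chi=1$ on $Q$. Given a complex function $B(s,y)$ of class $C^2$, supported in $\operatorname{supp}\chi$, define
\[
b(t,x,\sigma,w)=B\big(t-\sigma,Y(t,x,\sigma,w)\big),\qquad\alpha(t,x,c)=\cC\big(b(t,x,\cdot,\cdot)\big)(c).
\]
The function $b$ is supported in $|\sigma|<4$, $|w-x|<8$. Since $\alpha_t=\cC b_t$, $\alpha_x=\cC b_x$ and $\alpha_c=\cC(\sigma b_w)$, Step 1 shows that $\alpha$ is $C^1$ up to the real axis, with
\begin{equation}\label{alphabound}
\|\alpha\|_{C^1}\leq C\|B\|_{C^2}.
\end{equation}

\emph{Step 3: the equation for $\alpha$.} Move $(t,x)$ along a trajectory with velocity $w/\sigma$, keeping $t-\sigma$ fixed. Then $b$ is constant, while $\dot\sigma=1$ and $\dot w=w/\sigma+\sigma F$. This gives
\[
b_t+b_\sigma+we+\sigma F\,b_w=0,\qquad
e:=\frac{b_x+b_w}{\sigma}=\sigma B_y(t-\sigma,Y)(\Upsilon_x+\Upsilon_w),
\]
where $F=F(t,x)$. As $b_x=\sigma e-b_w$, we obtain
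\[
b_t+cb_x+\sigma Fb_w=-(b_\sigma+cb_w)-(w-c\sigma)e .
\]
We apply $\cC$ and use \eqref{Crules} together with $b(t,x,0,0)=B(t,x)$. The result is
\begin{equation}\label{Xalpha}
X\alpha=B-\cK B,\qquad\cK B(t,x)=\frac1{2\pi i}\iint e\,dw\,d\sigma .
\end{equation}
Note that the right-hand side does not depend on $c$.

\emph{Step 4: inversion.} Since $Y_w=-1+O(\ep)$, we may use $(s,y)=(t-\sigma,Y)$ as variables of integration:
\[
\cK B(t,x)=\frac1{2\pi i}\iint B_y(s,y)\,N(t,x,s,y)\,dy\,ds,\qquad N=\frac{\sigma(\Upsilon_x+\Upsilon_w)}{1-\sigma^2\Upsilon_w}.
\]
In these variables $\|N\|_{C^2}\leq C\ep$. Derivatives in $(t,x)$ fall only on $N$, so
\[
\|\chi\cK B\|_{C^2}\leq C\ep\|B\|_{C^1}.
\]
A Neumann series now solves $B-\chi\cK B=\chi g$, with $\|B\|_{C^2}\leq C\ep$. Then \eqref{Xalpha} gives $X\alpha=g$ on $Q\times\Hb$, and \eqref{alphabound} completes the proof.
\end{proof}

At time $t_*$ the map $Z$ is close to the identity. If $(x,c)$ and $(\tilde x,\tilde c)$ satisfy $\im c=\im\tilde c$, then $y=(\tilde x-x,\tilde c-c)$ is a real vector and
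\begin{equation}\label{near}
Z(t_*,\tilde x,\tilde c)-Z(t_*,x,c)=y+E,\qquad|E|\leq|y|/10 .
\end{equation}
In particular,
\begin{equation}\label{positive}
\re\big[Z(t_*,\tilde x,\tilde c)-Z(t_*,x,c)\big]^2\geq|y|^2/2 .
\end{equation}

\section{Matching at Large Velocities}\label{secmatching}

We now relate the forms $\Omega_1$ and $\Omega_2$ in the region where $\partial_c\lambda_j$ is close to one. The map that does so changes the time variable as well as the position and the velocity.

\begin{prop}\label{matching}
There is a $C^1$ map $\Psi(t,x,c)=(t',x',c')$, defined for $t\in[0,1]$, $x\in\R$, $c\in\Hb$, $|c|>3/4$, with values in $[0,2]\times\R\times\Hb$ and with the following properties.
\begin{enumerate}
\item[(i)] $\Psi$ is the identity at $t=0$. If $c$ is real, then $c'$ is real and
\[
(x',c')=\Phi_2^{t'}\circ(\Phi_1^t)^{-1}(x,c).
\]
\item[(ii)] $|t'-t|+|c'-c|+|x'-x-c(t'-t)|\leq C\ep/|c|$. In particular $|x'-x|\leq C\ep$.
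\item[(iii)] $|D\Psi|\leq e^{K|c|}$ and $|\Psi^*\Omega_2-\Omega_1|\leq\delta_0\,e^{K|c|}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: two families of paths.} From each point $(0,x_0,c_0)$ with $c_0\in\Hb$ and $|c_0|>2/3$ we start two paths, $(t,x,c)$ and $(t',x',c')$. Both are parametrized by $t\in[0,1]$. Functions with index $1$ are evaluated on the first path, and those with index $2$ on the second. Put $\varphi=-i\im c/\partial_c\lambda_1$. We require
\begin{equation}\label{paths}
\begin{aligned}
\dot x-c&=\varphi\,\partial_c\lambda_1,&\qquad\dot c-F_1&=-\varphi\,\partial_x\lambda_1,\\
\dot x'-c'\dot t'&=\varphi\,\partial_c\lambda_2,&\qquad\dot c'-F_2\dot t'&=-\varphi\,\partial_x\lambda_2 ,
\end{aligned}
\end{equation}
with $x$, $t'$, $x'$ real.

To see that this system is regular up to the real axis, write
\[
\beta=\im c,\qquad c'=a+ir\beta,\qquad n=\frac{\partial_c\lambda_2}{\partial_c\lambda_1},\qquad k_j=\frac{\partial_x\lambda_j}{\partial_c\lambda_1},
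\]
with $a,r$ real, and solve
\begin{equation}\label{ode}
\begin{gathered}
\dot x=\re c,\qquad\dot c=F_1+i\beta k_1,\qquad\dot r=\re k_2-r\re k_1,\\
\dot t'=\frac{\re n}{r},\qquad\dot x'=a\,\dot t'+\beta\im n,\qquad\dot a=F_2\,\dot t'-\beta\im k_2 ,
\end{gathered}
\end{equation}
with $r(0)=1$ and $a(0)=\re c_0$. Here $\dot\beta=\beta\re k_1$, so $\beta$ keeps its sign and $\frac d{dt}(r\beta)=\beta\re k_2$. Separating real and imaginary parts shows that \eqref{ode} implies \eqref{paths}.

By \eqref{dh} and \eqref{paths}, $\lambda_j$ is constant along the $j$th path. As long as $c,c'$ stay within $1/10$ of $c_0$ and $r\in[1/2,2]$, we deduce from \eqref{small} that
\[
|c-c_0|+|c'-c_0|\leq\frac{C\ep}{|c_0|},\qquad|k_j|+|n-1|\leq\frac{C\ep}{|c_0|},\qquad|r-1|+|\dot t'-1|\leq\frac{C\ep}{|c_0|}.
\]
By continuity the paths exist up to $t=1$, satisfy these bounds, and have $0\leq t'\leq2$. The right-hand side of \eqref{ode} is of class $C^2$, so the paths are $C^2$ functions of $(t,x_0,c_0)$. Its first derivatives are bounded by $K|c_0|$. By Gronwall's inequality, the first derivatives of the paths are bounded by $e^{K|c_0|}$.

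The equations for $(x,c)$ form a closed system, which can also be solved backward in time. Thus every $(t,x,c)$ with $|c|>3/4$ lies on exactly one first path, and $(x_0,c_0)$ is a $C^2$ function of $(t,x,c)$ with first derivatives bounded by $e^{K|c|}$. We define $\Psi(t,x,c)$ to be the corresponding point of the second path. This gives the bound for $D\Psi$.

\emph{Step 2: proof of (i) and (ii).} When $\beta=0$ we have $\varphi=0$. Then \eqref{paths} describes the trajectories of $F_1$ and $F_2$ that start at the same point, which proves (i). For (ii) it remains to observe that $|\varphi|\leq C|c_0|$, and hence
\[
\frac d{dt}\big(x'-x-c_0(t'-t)\big)=(c'-c_0)\dot t'-(c-c_0)+\varphi\,(\partial_c\lambda_2-\partial_c\lambda_1)=O\Big(\frac\ep{|c_0|}\Big).
\]

\emph{Step 3: the forms.} Use $(t,x_0,c_0)$ as coordinates, and let $\omega_j$ be the pullback of $\Omega_j$ by the $j$th family of paths. It is a closed form of class $C^1$. By \eqref{paths} and \eqref{dh}, its contraction with $\partial_t$ is
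\[
\iota_{\partial_t}\omega_j=\varphi\,(\partial_c\lambda_j\,\vartheta_j+\partial_x\lambda_j\,\theta_j)=\varphi\,d\big(\lambda_j(0,x_0,c_0)\big),
\]
where $\theta_j,\vartheta_j$ are pulled back in the same way. Thus $\iota_{\partial_t}(\omega_2-\omega_1)=\varphi\,d\ell$, with $\ell=\ell(x_0,c_0)$ as in \eqref{delta0}. Moreover, $\omega_2-\omega_1$ restricts to zero on the slice $t=0$.

The closed form $d\Theta\wedge d\ell$, where $\Theta=\int_0^t\varphi\,dt$, has the same two properties. These properties determine a closed form $\omega$, because $\partial_t\omega=d\,\iota_{\partial_t}\omega$. We conclude that
\[
\omega_2-\omega_1=d\Theta\wedge d\ell .
\]
Since $|d\Theta|\leq e^{K|c_0|}$ and $|d\ell|\leq C\delta_0$, returning to the coordinates $(t,x,c)$ proves (iii).
\end{proof}

\section{The Comparison Function}\label{seccomparison}

Fix $t_*\in[0,1]$, and let $Z_1,Z_2$ be the maps of Proposition \ref{integrals} for $F_1,F_2$. Our goal is to estimate the relative flow
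\[
\cR^t=\Phi_2^t\circ(\Phi_1^t)^{-1}.
\]
Since $|F_j|\leq\ep$, it differs from the identity by at most $C\ep$ for $t\leq1$. For $t\in[0,1]$ and $|x|\leq5$, define the $\C^2$-valued function
\begin{equation}\label{h}
h(t,x,c)=
\begin{cases}
Z_2\big(t,\cR^t(x,c)\big),&c\in\R,\\
Z_2\big(\Psi(t,x,c)\big),&c\in\Hb,\ |c|\geq1 .
\end{cases}
\end{equation}
The two formulas agree where both apply. Indeed, by Proposition \ref{matching}(i), the two arguments of $Z_2$ lie on one trajectory of $F_2$. By (ii), the position changes by at most $C\ep$ between them. This piece of trajectory therefore stays in $Q$, where $Z_2$ is conserved.

\begin{prop}\label{hprop}
We have $h=Z_2$ at $t=0$, and $L_1h=0$ for real velocities. For $c\in\Hb$ with $|c|\geq1$,
\begin{equation}\label{hbounds}
|X_1h|+|h_{\bar c}|\leq\delta_0\,e^{K|c|},\qquad|h-Z_2|\leq\frac C{|c|}.
\end{equation}
\end{prop}

\begin{proof}
The first assertion is immediate. When $(x,v)$ follows a trajectory of $F_1$, the point $\cR^t(x,v)$ follows a trajectory of $F_2$. Hence $L_1h=0$.

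For $|c|\geq1$, we pull back the identity $dZ_2\wedge\Omega_2=0$ by $\Psi$ and obtain
\[
dh\wedge\Omega_1=-dh\wedge(\Psi^*\Omega_2-\Omega_1).
\]
The first bound in \eqref{hbounds} follows from \eqref{wedge} and Proposition \ref{matching}(iii).

For the second, integrate $dZ_2=\partial_xZ_2\,\theta+\partial_cZ_2\,\vartheta_2$ along the straight segment from $(t,x,c)$ to $(t',x',c')$. The derivatives $\partial_xZ_2$ and $\partial_cZ_2$ are bounded. On the tangent vector of the segment, the two forms take the values
\[
x'-x-\tilde c\,(t'-t)\qquad\text{and}\qquad c'-c-F_2\,(t'-t),
\]
with $\tilde c$ between $c$ and $c'$. Both are $O(1/|c|)$ by Proposition \ref{matching}(ii).
\end{proof}

\section{Estimate for the Characteristic Flows}\label{secflows}

Let $\gamma$ be the positively oriented boundary of the half-disc $\{|c|<1\}\cap\mathbb H$. It consists of the segment $[-1,1]$ and an arc $\gamma_+$. The function $h$ is defined on $\gamma$ but not inside it. We show that Cauchy's theorem nevertheless holds approximately for $h$ on $\gamma$.

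We call $\psi\in C^1(\R\times\Hb)$ a \emph{test function} if it is holomorphic in $c$, vanishes for $|x|\geq1$, and satisfies
\[
|\psi|+|\psi_x|+|\psi_c|\leq C(1+|c|).
\]
The first step is to approximate a test function, at time $t_*$, by holomorphic first integrals of $F_1$.

\begin{lemma}\label{gauss}
Let $\psi$ be a test function and $\tau\geq1$. There is an entire function $G_\tau$ on $\C^2$ such that $\psi_\tau=G_\tau\circ Z_1$ satisfies the following bounds for $c\in\gamma$ and $0\leq t\leq t_*$:
\begin{align}
|\psi_\tau(t_*,x,c)-\psi(x,c)|&\leq C\tau^{-1/2}&&\text{for }|x|\leq5,\label{g1}\\
|\psi_\tau(t,x,c)|&\leq C\tau^{-1/2}&&\text{for }4\leq|x|\leq5,\label{g2}\\
|\psi_\tau(t,x,c)|&\leq e^{C\tau}&&\text{for }|x|\leq5.\label{g3}
\end{align}
\end{lemma}

\begin{proof}
Write $\tilde Z=Z_1(t_*,\tilde x,\tilde c)$, and let $J=\det\big(\partial\tilde Z/\partial(\tilde x,\tilde c)\big)$. This determinant is bounded, continuous, and holomorphic in $\tilde c$. For $s\geq0$, set
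\[
G_\tau(\zeta)=\frac\tau\pi\int_\R\int_{\im\tilde c=s}e^{-\tau[\zeta-\tilde Z]^2}\,\psi(\tilde x,\tilde c)\,J\,d\tilde c\,d\tilde x .
\]
The integrand has Gaussian decay in $\re\tilde c$, locally uniformly in $\zeta$ and $s$. Thus $G_\tau$ is entire, and by Cauchy's theorem it does not depend on $s$. Taking $s=0$ gives \eqref{g3}. For the other two bounds we take $s=\im c$.

Let $\zeta=Z_1(t_*,x,c)$. By \eqref{near}, the surface of integration is $\tilde Z=\zeta+y+E(y)$, $y\in\R^2$, with $|E(y)|\leq|y|/10$. Deform it into the plane $\zeta+\R^2$ by multiplying $E$ by a factor in $[0,1]$. The form $e^{-\tau[\zeta-\tilde Z]^2}d\tilde Z^{(1)}\wedge d\tilde Z^{(2)}$ on $\C^2$ is closed, and it has Gaussian decay throughout the deformation. By Stokes' theorem,
\[
\frac\tau\pi\int_\R\int_{\im\tilde c=s}e^{-\tau[\zeta-\tilde Z]^2}J\,d\tilde c\,d\tilde x=\frac\tau\pi\int_{\R^2}e^{-\tau|y|^2}dy=1 .
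\]
Together with \eqref{positive}, this gives
\[
|G_\tau(\zeta)-\psi(x,c)|\leq C\tau\int_{\R^2}e^{-\tau|y|^2/2}\,|y|(1+|y|)\,dy\leq C\tau^{-1/2},
\]
which is \eqref{g1}.

Now let $\zeta=Z_1(t,x,c)$ with $4\leq|x|\leq5$, and let $|\tilde x|\leq1$. Then
\[
\zeta-\tilde Z=(x-\tilde x+e_1,\ c-\tilde c+e_2),\qquad|e_1|\leq1.1,\quad|e_2|\leq0.1 ,
\]
where $c-\tilde c$ is real and $|x-\tilde x|\geq3$. Therefore
\[
\re[\zeta-\tilde Z]^2\geq(1.9^2-1.1^2)+\tfrac12|c-\tilde c|^2-0.03\geq2+\tfrac12|c-\tilde c|^2 .
\]
It follows that $|G_\tau(\zeta)|\leq C\tau e^{-2\tau}$, which implies \eqref{g2}.
\end{proof}

\begin{lemma}\label{contour}
Let $q$ be a component of $h$, or $q=[h]^2$. For every test function $\psi$ and every $\tau\geq1$,
\[
\Big|\int_\R\oint_\gamma q(t_*,x,c)\,\psi(x,c)\,dc\,dx\Big|\leq K\big(\tau^{-1/2}+\delta_0e^{K\tau}\big).
\]
\end{lemma}

\begin{proof}
The function $q$ is bounded for $c\in\gamma$. Put $g=q\,\psi_\tau$, and recall that $\psi_\tau$ is a holomorphic first integral of $F_1$ on $Q$. By Proposition \ref{hprop} and \eqref{g3},
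\[
L_1g=0\ \text{ on }[-1,1],\qquad|X_1g|+|g_{\bar c}|\leq\delta_0e^{K\tau}\ \text{ on }\gamma_+ .
\]
Since $g$ is continuous and piecewise $C^1$ along the closed curve $\gamma$, we have
\[
\int_{-1}^1g_v\,dv+\int_{\gamma_+}(g_c\,dc+g_{\bar c}\,d\bar c)=0 .
\]
As $F_1$ does not depend on $c$, we obtain the balance law
\begin{equation}\label{balance}
\partial_t\oint_\gamma g\,dc+\partial_x\oint_\gamma c\,g\,dc=\int_{\gamma_+}X_1g\,dc+F_1\int_{\gamma_+}g_{\bar c}\,d\bar c=O(\delta_0e^{K\tau}).
\end{equation}

Take $\chi_1\in C_c^\infty(-5,5)$ with $\chi_1=1$ on $[-4,4]$. Multiply \eqref{balance} by $\chi_1(x)$ and integrate over $[0,t_*]\times\R$. At $t=0$ we have $h=Z_2$, so $g$ extends holomorphically inside $\gamma$ and $\oint_\gamma g\,dc=0$. The flux term contains $\chi_1'$, and it is $O(\tau^{-1/2})$ by \eqref{g2}. By \eqref{g1}, the term at $t=t_*$ differs from the integral in the statement by $O(\tau^{-1/2})$. This proves the lemma.
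\end{proof}

We can now compare the two flows.

\begin{prop}\label{flows}
For all $t_*\in[0,1]$, $\bar x\in\R$ and $\tau\geq2$,
\[
\int_{|x-\bar x|\leq1/2}\int_{|v|\leq\tau}\big|\cR^{t_*}(x,v)-(x,v)\big|^2\,dv\,dx\leq K\big(\tau^{-1/2}+\delta_0e^{K\tau}\big).
\]
\end{prop}

\begin{proof}
By translation we may take $\bar x=0$. All functions below are evaluated at time $t_*$. Let $W=h-Z_2$, and fix $\chi_0\in C_c^\infty(-1,1)$ with $\chi_0\geq0$ and $\chi_0=1$ on $[-1/2,1/2]$.

We first integrate over $\gamma$. Expand
\[
[W]^2=[h]^2-2\,h\cdot Z_2+[Z_2]^2 .
\]
The last term is holomorphic inside $\gamma$ and contributes nothing. To the first two we apply Lemma \ref{contour}, taking as test functions $\chi_0$ and the components of $\chi_0Z_2$. This yields
\begin{equation}\label{inner}
\Big|\int_\R\chi_0\oint_\gamma[W]^2\,dc\,dx\Big|\leq K\big(\tau^{-1/2}+\delta_0e^{K\tau}\big).
\end{equation}

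Next consider the half-annulus $D=\{1<|c|<\tau\}\cap\mathbb H$. There $\partial_{\bar c}[W]^2=2\,W\cdot h_{\bar c}$, so Green's formula and \eqref{hbounds} give
\begin{equation}\label{outer}
\Big|\oint_{\partial D}[W]^2\,dc\Big|\leq\delta_0e^{K\tau}.
\end{equation}
The sum of the contours $\gamma$ and $\partial D$ consists of the segment $[-\tau,\tau]$ and the half-circle of radius $\tau$. On that half-circle $|W|\leq C/\tau$ by \eqref{hbounds}, so it contributes at most $C/\tau$. Combining this with \eqref{inner} and \eqref{outer}, we get
\[
\Big|\int_\R\chi_0\int_{-\tau}^{\tau}[W]^2\,dv\,dx\Big|\leq K\big(\tau^{-1/2}+\delta_0e^{K\tau}\big).
\]
Finally, for real $v$ the definition \eqref{h} and the inequality \eqref{positive} give
\[
\re[W(x,v)]^2\geq\tfrac12\big|\cR^{t_*}(x,v)-(x,v)\big|^2 .
\]
Taking real parts completes the proof.
\end{proof}

\section{Stability and Uniqueness}\label{secend}

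\begin{proof}[Proof of Theorem \ref{stable}]
We work with the rescaled functions \eqref{scaling}, so that $t\in[0,1]$ corresponds to the interval $[0,T_0]$. By enlarging the constant in \eqref{logbound}, we may assume that $\delta$ is small. Take $\tau=|\log\delta|/(8K)\geq2$, with $K$ as in Proposition \ref{flows}. By \eqref{delta0}, the term $\delta_0e^{K\tau}$ is then at most a constant times $\delta^{1/8}$. Hence the right-hand side in Proposition \ref{flows} is at most a constant times $\tau^{-1/2}$.

Let $z=(x,v)$ and $z_0=(\Phi_1^t)^{-1}z$. Each $f_j$ is constant along its own flow, so
\[
f_1(t,z)=f_1(0,z_0),\qquad f_2(t,\cR^tz)=f_2(0,z_0).
\]
As $f_2$ is Lipschitz, we obtain
\[
|f_1(t,z)-f_2(t,z)|\leq\delta+K|\cR^tz-z| .
\]
Proposition \ref{flows} shows that the integral of $|f_1-f_2|^2$ over any unit square with sides parallel to the axes and contained in $\{|v|\leq\tau\}$ is at most $K\tau^{-1/2}$.

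Suppose that $|f_1-f_2|=m$ at a point of such a square. Since $f_1-f_2$ is bounded and Lipschitz, we have $|f_1-f_2|\geq m/2$ on a subset of the square of area at least $m^2/K$. Thus $m^4\leq K\tau^{-1/2}$, that is, $m\leq K\tau^{-1/8}$. For $|v|\geq\tau$, the weight in \eqref{norm} gives $|f_1-f_2|\leq K\tau^{-6}$. These two bounds prove \eqref{logbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $A$ bound both norms, and let $t_1\leq T$ be the largest time such that $f_1=f_2$ on $[0,t_1]$. Suppose that $t_1<T$. We apply Theorem \ref{stable} with initial time $t_1$ and $T_0=\min\{T_A,(T-t_1)/2\}$. Letting $\delta\to0$ gives $f_1=f_2$ on $[t_1,t_1+T_0]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quasi}]
By the Arzel\`a--Ascoli theorem and the decay in $v$, every sequence $\nu\to0$ has a subsequence along which $f_\nu$ converges in $C^4$ to some $f$ with $\|f\|_T<\infty$ and $f(0)=f_0$. Let $\rho_\nu=\int f_\nu\,dv$. The operator $(1-\nu^2\partial_x^2)^{-1}$ is a contraction in $L^\infty$, so the force differs from $-\partial_x\rho_\nu$ by at most $\nu^2\|\partial_x^3\rho_\nu\|_{L^\infty}$. Hence $f$ solves \eqref{vlasov}, \eqref{vdb} with $\kappa=1$. By Theorem \ref{unique} it does not depend on the subsequence, and the whole family converges.
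\end{proof}

\end{document}
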